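\documentclass[onecolumn,eqsecnum]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Convergent perturbative similarity renormalization group\\
for a Hamiltonian with asymptotic freedom and a bound state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A similarity generator is constructed for which the renormalization group flow of the standard matrix model with asymptotic freedom and a bound state is exactly soluble. The expansion of the effective Hamiltonian in the running coupling constant is proved to converge, uniformly in the cutoffs, at the physical coupling for the window used in earlier benchmark studies. A change of the expansion variable extends the convergence, with an explicit error bound, down to a width equal to the binding energy. With eleven effective states, sixth order gives the binding energy to 0.17\% in the plain expansion and to 0.007\% in the new variable. The accuracy reported previously was about 1\%, and convergence had not been established.
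\end{abstract}
\maketitle

\section{Introduction}

Hamiltonians of asymptotically free theories couple states over too many energy scales to be diagonalized directly. The similarity renormalization group (RG) \cite{GW1,Weg} replaces such a Hamiltonian by a unitarily equivalent one, $\mathcal H(\lambda)$, whose interactions change the free energy by no more than a width $\lambda$. A small sub-matrix of $\mathcal H(\lambda)$, called a window, then suffices for finding bound states. In realistic theories the window must be computed as a series in the running coupling $g_\lambda$. A small window requires a small $\lambda$, where $g_\lambda$ is large, so it is not clear that the series is of any use.

G{\l}azek and Wilson posed this problem in a matrix model and obtained the binding energy to about 10\% in second order, using Wegner's generator \cite{GW2}. Higher orders are erratic for that generator. G{\l}azek and M{\l}ynik showed that a slower generator gives about 3\% in fourth order and 1\% in sixth, with a window of eleven states \cite{GM1}. They later found a similar accuracy in the RG procedure for effective particles, and suggested that this may be the limit of a plain expansion in one coupling constant \cite{GM2}. G{\l}azek and Perry studied how the bound state affects the exact flow for other generators \cite{GP}. These accuracy estimates are numerical and stop at sixth order. They leave open whether any such expansion converges at the physical coupling.

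This article answers that question for the same model and the same window. A generator is given whose flow can be integrated exactly (Proposition~1). The power series in $g_\lambda$ for the resulting effective Hamiltonian converges for $|g_\lambda|\le1/3$, independently of the cutoffs, and the physical coupling for the benchmark window lies inside this disc (Theorem~1). After a change of variable, the same perturbative coefficients give a convergent expansion down to $\lambda$ equal to the binding energy (Theorem~2). The error can therefore be made arbitrarily small without enlarging the energy range of the effective theory. The gain is already visible in fourth and sixth order (Table~\ref{tab:E}).

Several ingredients are borrowed. Generators with energy denominators appear in Refs.~\cite{GW1,White}, and flows that decouple a low-energy block in Refs.~\cite{Gub,And}. Separable interactions that reproduce given low-energy data are known from inverse scattering \cite{Tab,UR}. The corresponding formula for matrices is L\"owner's \cite{GE}. Wiener--Hopf factorization and conformal mapping of a series \cite{LZ} are standard tools. Block diagonalization is known to have a convergent expansion when the norm of the interaction is small compared with the gap \cite{BDL}. That result does not apply here, because the norm is about 8000 GeV, grows with the cutoff, and is to be compared with a gap of 4 GeV. The contribution of this article is a flow that preserves the rank of the interaction, together with convergence proofs that survive renormalization.

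Section~\ref{sec:model} defines the model and the generator and solves the flow. Section~\ref{sec:pt} proves convergence and evaluates the orders up to sixth. Section~\ref{sec:c} concludes. All new decimal values were obtained by hand from the displayed formulas, and the proofs do not depend on the tables.

\section{Model}
\label{sec:model}

The bare Hamiltonian is \cite{GW2,GM1}
\begin{equation}
H_{mn}=E_m\delta_{mn}-g\sqrt{E_mE_n},\qquad E_n=b^n,\qquad M\le m,n\le N,
\end{equation}
with $b>1$, $g>0$, and energies in GeV. Its eigenvalues $\epsilon_n$ are the zeros of
\begin{equation}
\label{D}
D(z)=\frac1g-\sum_{n=M}^N\frac{E_n}{E_n-z}=\frac1g\prod_{n=M}^N\frac{\epsilon_n-z}{E_n-z},
\end{equation}
and they interlace the free energies, $\epsilon_M<E_M<\epsilon_{M+1}<\dots<\epsilon_N<E_N$. The physical value of $g$ is fixed by $D(-1)=0$, which puts the bound state at $-1$ GeV. The benchmark of Refs.~\cite{GM1,GM2} has $b=2$, $M=-21$, $N=16$, and the window $-8\le m,n\le2$.

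The width will be $\lambda=E_K$ with integer $K$. It is convenient to replace the bare coupling by
\begin{equation}
y=\frac1g-(N-K).
\end{equation}
For the physical $g$ one has $y=\sum_{n\le K}E_n/(E_n+1)-\sum_{k>K}1/(E_k+1)$. Pairing the terms $n$ and $-n$ shows that $y\to K+\frac12$ when the cutoffs are removed. For $b=2$ the deviation from this limit is at most $\max(2^{-N},2^M)$.

To define the generator, write $\mathcal H=d+V$, where $d$ is diagonal and equals the free Hamiltonian at the start of the flow. The diagonal part of the interaction is kept in $V$. For a diagonal matrix $\alpha$ of non-negative rates, set
\begin{equation}
\label{gen}
\frac{d\mathcal H}{d\tau}=[F,\mathcal H],\qquad
F_{mn}=\frac{(\alpha_m+\alpha_n)V_{mn}}{d_m-d_n}\quad(m\ne n),\qquad
\frac{dd_n}{d\tau}=2\alpha_nV_{nn},
\end{equation}
with $F_{nn}=0$. This prescription makes no reference to the form of $V$. The matrix $F$ is antisymmetric, and the commutator $[F,d]$ combines with the last equation to give
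\begin{equation}
\label{cong}
\frac{dV}{d\tau}=(F-\alpha)V+V(F-\alpha)^T .
\end{equation}
Thus any interaction evolves by a congruence and keeps its rank, as long as the denominators do not vanish. In the model, $V=-g\,\xi\xi^T$ throughout the flow, with $d\xi/d\tau=(F-\alpha)\xi$ and initial value $\xi_n=\sqrt{E_n}$.

The rates are switched on one at a time, from the top. In stage $k=N,N-1,\dots,K+1$ one takes $\alpha_n=\delta_{nk}$ and lets $\tau$ run from $0$ to $\infty$. The substitution $\tau=\ln[(E_k-E_{k-1})/(\lambda-E_{k-1})]$ joins the stages into one flow in $\lambda$. This carries the slowing down of Ref.~\cite{GM1} to its limit: two states below the running scale are not rotated into each other at all.

\medskip\noindent\textbf{Proposition 1.} \emph{For every $b>1$, $g>0$ and $M\le K<N$, the flow exists down to $\lambda=E_K$. There $\mathcal H(\lambda)$ is the direct sum of ${\rm diag}(\epsilon_{K+1},\dots,\epsilon_N)$ and the block}
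\begin{equation}
\label{B}
B_{mn}=E_m\delta_{mn}-g_\lambda\sqrt{E_mE_n\,\Phi(E_m)\Phi(E_n)},\qquad M\le m,n\le K,
\end{equation}
\emph{where}
\begin{equation}
\label{Phi}
g_\lambda=g\prod_{k>K}\frac{E_k}{\epsilon_k},\qquad
\Phi(z)=\prod_{k>K}\frac{1-z/E_k}{1-z/\epsilon_k}.
\end{equation}

\noindent\emph{Proof.} Suppose that at the start of stage $k$ the states above $k$ are decoupled. Suppose also that the remaining block has $d_n=E_n$, $\xi_n>0$, and eigenvalues $\epsilon_M,\dots,\epsilon_k$. This is true for $k=N$. With dots denoting $\tau$ derivatives and $n<k$, the flow reads
\begin{equation}
\label{stage}
\dot d_k=-2g\xi_k^2,\qquad
\dot\xi_n=\frac{g\xi_k^2\,\xi_n}{d_k-E_n},\qquad
\dot\xi_k=-\Big[1+g\sum_{n<k}\frac{\xi_n^2}{d_k-E_n}\Big]\xi_k .
\end{equation}
Since $V\le0$, the largest eigenvalue $\epsilon_k$ of the block cannot exceed $d_k$ while $d_k>E_{k-1}$. Interlacing and continuity then give $d_k\ge\epsilon_k>E_{k-1}$ for all $\tau$, so the denominators stay away from zero. The norm of $\xi$ decreases, and the solution exists for all $\tau$.

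The $\xi_n$ with $n<k$ increase to finite limits, while $\xi_k$ decays at least as fast as $e^{-\tau}$. Hence $d_k$ tends to an eigenvalue of the block, which must be $\epsilon_k$. This establishes the hypothesis for the next stage.

After stage $K+1$ the block has eigenvalues $\epsilon_M,\dots,\epsilon_K$. Its determinant, compared with Eq.~(\ref{D}), gives
\begin{equation}
\label{L}
L(z)\equiv1-g\sum_{n\le K}\frac{\xi_n^2}{E_n-z}
=\prod_{n\le K}\frac{\epsilon_n-z}{E_n-z}=g_\lambda\,\Phi(z)D(z).
\end{equation}
The residue at $z=E_n$ yields $g\xi_n^2=g_\lambda E_n\Phi(E_n)$. Q.E.D.

\medskip
The window $W$ is the sub-matrix of $B$ with $m,n\ge-8$, and the benchmark corresponds to $K=2$. In Ref.~\cite{GM1} the running coupling is defined as $1-\mathcal H_{MM}/E_M=g_\lambda\Phi(E_M)$. For the benchmark this differs from $g_\lambda$ by less than one part in $10^7$.

Two further forms of the solution are needed. For $0\le j\le K-M$ and $0\le l<N-K$, define
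\begin{equation}
\Phi_j=\Phi(E_{K-j}),\qquad \Gamma_j=g_\lambda\Phi_j,\qquad
\Lambda_l=\frac1{L(E_{K+1+l})},\qquad A_{jl}=\frac1{b^{\,j+l+1}-1}.
\end{equation}
The rational function $1/\Phi=g_\lambda D/L$ is bounded at infinity, equals 1 at $z=0$, and has simple poles only at the $E_k$ with $k>K$. Therefore $1/\Phi(z)=1-g_\lambda\sum_{k>K}z/[(E_k-z)L(E_k)]$. Evaluate this at $z=E_{K-j}$, and Eq.~(\ref{L}) at $z=E_{K+1+l}$ and $z=0$. The result is a closed system,
\begin{equation}
\label{closed}
\frac1{\Phi_j}=1-g_\lambda\sum_lA_{jl}\Lambda_l,\qquad
\frac1{\Lambda_l}=1+g_\lambda\sum_jA_{jl}\Phi_j,\qquad
y=\frac1{g_\lambda}-\sum_j(\Phi_j-1).
\end{equation}
The first two equations resemble Chandrasekhar's $H$-equation of radiative transfer. They contain neither the bare coupling nor any divergent sum.

The second form is an average over the circle $z=\sqrt b\,E_Ke^{i\theta}$, which separates the block from the decoupled states. Averages over $\theta$ are denoted by $\langle\cdot\rangle$. Let
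\begin{equation}
q_j(\theta)=\frac{E_{K-j}}{z-E_{K-j}}=\sum_{r\ge1}\rho_j^re^{-ir\theta},\qquad
\rho_j=b^{-j-1/2},\qquad \langle|q_j|^2\rangle=A_{jj}.
\end{equation}
On the circle, $D=y+\sum_jq_j-\sum_l\bar q_l$. Extending both sums to infinity gives
\begin{equation}
\label{Dcirc}
D=y-is(\theta)+\eta(\theta),\qquad
s(\theta)=\sum_{j\ge0}\frac{\sin\theta}{\cosh[(j+\frac12)\ln b]-\cos\theta}
=2\sum_{r\ge1}\frac{b^{r/2}\sin r\theta}{b^r-1}.
\end{equation}
The function $s$ is real and odd. The cutoffs enter only through $\eta$, which obeys
\begin{equation}
|\eta|\le\eta_0\equiv\sum_{j>K-M}\frac{\rho_j}{1-\rho_j}+\sum_{l\ge N-K}\frac{\rho_l}{1-\rho_l}.
\end{equation}

For large $y$, that is, small $g$, all zeros and poles of $L$ lie inside the circle and all those of $\Phi$ lie outside. Then $\ln L$ is a series in $1/z$ and $\ln\Phi$ is a series in $z$, both without a constant term. Taking Fourier components of $\ln D=\ln L-\ln\Phi-\ln g_\lambda$, one obtains
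\begin{equation}
\label{WH}
\ln g_\lambda=-\langle\ln D\rangle,\qquad \ln\Phi_j=-\langle q_j\ln D\rangle .
\end{equation}
For real $y>\eta_0$ one has ${\rm Re}\,D>0$ on the circle, and both sides of these equations are analytic in $y$. They consequently hold for all $y>\eta_0$. They also show that the $\Gamma_j$ have limits when the cutoffs are removed.

Convergence will be controlled by two numbers, the mean square and the maximum of $s$. For $b=2$, the first is
\begin{equation}
\mu\equiv\langle s^2\rangle=2\sum_{r\ge1}\frac{2^r}{(2^r-1)^2}=5.48807 .
\end{equation}
To find the second, apply Poisson summation to Eq.~(\ref{Dcirc}), using
\[
\int_0^\infty\frac{\sin\theta\,\cos\omega x}{\cosh x-\cos\theta}\,dx=\frac{\pi\sinh\omega(\pi-\theta)}{\sinh\omega\pi}.
\]
With $h_0=\pi/\ln b$ and $0<\theta<\pi$, this gives
\begin{equation}
s(\theta)=\frac{\pi-\theta}{\ln b}+2h_0\sum_{r\ge1}(-1)^r\frac{\sinh 2rh_0(\pi-\theta)}{\sinh 2rh_0\pi}.
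\end{equation}
Each ratio differs from $e^{-2rh_0\theta}$ by at most $e^{-2\pi rh_0}$. For $b=2$, therefore, $s=h_0\tanh h_0\theta-\theta/\ln2$ with an error below $10^{-11}$. The maximum of this expression occurs at $\cosh^2h_0\theta=\pi^2/\ln2$ and equals $3.7327$. Since $s\ge0$ on $(0,\pi)$,
\begin{equation}
\label{h}
|s|\le h\equiv3.733\qquad(b=2).
\end{equation}

\section{Perturbation Theory}
\label{sec:pt}

The expansion is constructed as in Ref.~\cite{GM1}. The flow is integrated order by order in $g$, and $g$ is then eliminated in favor of $g_\lambda$. Let $B^{(p)}$ and $W^{(p)}$ be the block and the window with every matrix element truncated after the term $g_\lambda^p$.

This procedure yields the Taylor series of Eq.~(\ref{B}). To see it, fix the cutoffs and take $g$ complex and small in Eq.~(\ref{stage}). As long as $|d_k-E_k|<(E_k-E_{k-1})/2$ and $|\xi_n|<2\sqrt{E_n}$, the square bracket has real part above $1/2$. Then $\xi_k$ decays at least as fast as $e^{-\tau/2}$, and the total changes of $d_k$ and of $\xi_n$ with $n<k$ are $O(g)$. The assumed inequalities thus persist. The limit $\tau\to\infty$ is uniform in a disc of $g$, and it commutes with the expansion.

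That disc depends on the cutoffs. The next result shows that the disc in $g_\lambda$ does not.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $b=2$, $K\ge0$, $M\le-14$ and $N\ge K+14$. The series for $B$ in powers of $g_\lambda$ converges for $|g_\lambda|\le1/3$. If the bound state is at $-1$ GeV and $K\ge2$, then $g_\lambda<0.32$ and the sum is the exact block. Moreover,}
\begin{equation}
\label{thm1}
\|B^{(p)}-B\|\le C\lambda\,(3g_\lambda)^{p+1},
\end{equation}
\emph{where $C$ is independent of $p$, $K$, $M$ and $N$. The same bound holds for the window and for each eigenvalue.}

\medskip\noindent\emph{Proof.} The assumptions give $\eta_0<1.4\times10^{-4}$. Put $\delta=0.02$. Let $\Omega$ consist of infinity and the complex $y$ whose distance from the segment $[-ih,ih]$ exceeds $\delta$. On the closure of $\Omega$,
\[
\frac Dy=\frac{y-is}{y}\Big(1+\frac{\eta}{y-is}\Big).
\]
The first factor is never a negative number, and its modulus lies between $1/188$ and $188$. The second is within $0.007$ of 1. Hence $\ln(D/y)$ is analytic there, vanishes at infinity, and has modulus below 7. Since $\langle q_j\rangle=0$, Eq.~(\ref{WH}) continues to $\Omega$ as
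\begin{equation}
\frac1{g_\lambda}=a(y)\equiv y\,e^{\langle\ln(D/y)\rangle},\qquad
\ln\Phi_j=-\langle q_j\ln(D/y)\rangle .
\end{equation}
In particular $|\ln\Phi_j|\le7$, because $A_{jj}\le1$. The only singularity of $a$ in $\Omega$ is a simple pole at infinity.

Next, $a$ is bounded on the boundary of $\Omega$. There $y=i\sigma+w$, with real $|\sigma|\le h$ and $|w|=\delta$. The oddness of $s$ and Jensen's inequality give
\begin{equation}
e^{2\langle\ln|y-is|\rangle}=e^{\langle\ln|y^2+s^2|\rangle}
\le\langle|y^2+s^2|\rangle\le\langle|s^2-\sigma^2|\rangle+2h\delta+\delta^2 .
\end{equation}
The last average is a convex function of $\sigma^2\in[0,h^2]$. It is therefore at most the larger of its endpoint values, $\mu$ and $h^2-\mu<8.448$. On the boundary, then,
\begin{equation}
|a|\le1.007\,\sqrt{8.448+0.150}<2.96 .
\end{equation}

Now take $0<|g_\lambda|<1/2.96$. Along the boundary, $1-g_\lambda a(y)$ has winding number zero. By the argument principle it has as many zeros in $\Omega$ as poles, namely one. This zero is simple, so it depends analytically on $g_\lambda$. Near $g_\lambda=0$ it coincides with the local inverse of $1/a(y)=1/y+\dots$, which is the one used in perturbation theory.

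It follows that every $\ln\Phi_j$ is analytic and bounded by 7 for $|g_\lambda|<1/2.96$. Since $\sum_{n\le K}E_n<2\lambda$, the interaction in $B$ has norm at most $2e^7\lambda|g_\lambda|$ in that disc. Cauchy's estimate bounds its coefficient of order $r$ by $2e^7\lambda\,3^{r-1}$. This proves convergence.

It remains to locate the physical point. For $K\ge2$ one has $y>2.4999$, which lies in $\Omega$. The function $\ln(y^2+s^2)$ is concave in $s^2\in[0,h^2]$, so it lies above its chord:
\begin{equation}
\ln a(y)\ge\frac12\Big(1-\frac\mu{h^2}\Big)\ln y^2+\frac{\mu}{2h^2}\ln(y^2+h^2)+\ln\Big(1-\frac{\eta_0}y\Big)>\ln3.14 .
\end{equation}
Thus $g_\lambda<0.32$, and the physical $y$ is the unique zero found above. The series therefore sums to the exact $B$. Summing Cauchy's estimates gives Eq.~(\ref{thm1}), and Weyl's inequality transfers it to the eigenvalues. Q.E.D.

\medskip
The proof also covers the coupling $g_\lambda\Phi(E_M)$ of Ref.~\cite{GM1}. Since $|q_{K-M}|<5\times10^{-5}$, that choice changes $a(y)$ by less than 0.04\%, which is within the margins used.

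Theorem~1 reaches $\lambda=4$ GeV. To go lower, note that without cutoffs the integrands in Eq.~(\ref{WH}) are singular only for $y$ in the segment $[-ih,ih]$. The exterior of this segment is mapped onto the unit disc by
\begin{equation}
\label{u}
u=\frac{h}{y+\sqrt{y^2+h^2}},\qquad y=\frac h2\Big(\frac1u-u\Big).
\end{equation}
The new coupling $u$ is an explicit function of the bare one, and it is smaller than 1 for every $y>0$. Define the approximation of order $p$ by truncating the series for $\ln(\Gamma_j/u)$:
\begin{equation}
\label{Gp}
\Gamma_j^{(p)}=\frac{2u}{h}\exp\sum_{r=1}^{p-1}C_{jr}u^r,\qquad
\widetilde B^{(p)}_{mn}=E_m\delta_{mn}-\sqrt{E_mE_n\,\Gamma^{(p)}_{K-m}\Gamma^{(p)}_{K-n}} .
\end{equation}
Here $C_{jr}$ are the Taylor coefficients with the cutoffs removed. Those with $r<p$ follow from perturbation theory of order $p$ by substitution of series. The only additional input is the number $h$.

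\medskip\noindent\textbf{Theorem 2.} \emph{For any $b>1$, any $h\ge\max|s|$ and any $y>\eta_0$,}
\begin{equation}
\label{thm2}
\bigg|\ln\frac{\Gamma_j^{(p)}}{\Gamma_j}\bigg|\le\Delta_p\equiv
\sqrt{\frac b{b-1}}\,\bigg[\frac{2u^p}{p(1-u)}+\frac{\eta_0}{y-\eta_0}\bigg].
\end{equation}
\emph{Each eigenvalue of $\widetilde B^{(p)}$ differs from the corresponding eigenvalue of $H$ by at most $(e^{\Delta_p}-1)\sum_jE_{K-j}\Gamma_j$. With the cutoffs removed, the expansion thus converges geometrically for every $K\ge0$.}

\medskip\noindent\emph{Proof.} By Eq.~(\ref{u}), $y-is=(h/2u)\,[1-2(s/h)(iu)+(iu)^2]$. The generating function of the Chebyshev polynomials $T_r$ gives
\begin{equation}
\ln(y-is)=\ln\frac h{2u}-2\sum_{r\ge1}T_r(s/h)\frac{(iu)^r}{r}.
\end{equation}
Insert this in $\ln\Gamma_j=-\langle(1+q_j)\ln D\rangle$, which is the sum of the two relations (\ref{WH}). For $\eta=0$ one finds
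\begin{equation}
C_{jr}=\frac{2i^r}{r}\big\langle(1+q_j)\,T_r(s/h)\big\rangle .
\end{equation}
These numbers are real by the symmetry $\theta\to-\theta$.

Now $|T_r|\le1$ and $\langle|1+q_j|^2\rangle=1+A_{jj}\le b/(b-1)$, so $|C_{jr}|\le(2/r)\sqrt{b/(b-1)}$. Summing over $r\ge p$ gives the first term of $\Delta_p$. The second follows from $|\ln[1+\eta/(y-is)]|\le\eta_0/(y-\eta_0)$.

Finally, each element of $\widetilde B^{(p)}-B$ is bounded in modulus by $e^{\Delta_p}-1$ times the modulus of the corresponding element of the interaction in $B$. That interaction has rank one, elements of one sign, and norm $\sum_jE_{K-j}\Gamma_j$. Weyl's inequality completes the proof. Q.E.D.

\medskip
For $b=2$ and $\lambda=4$, 2 and 1 GeV, the convergence ratios are $u=0.534$, $0.676$ and $0.875$. The last of these widths equals the binding energy.

The bounds in both theorems are generous, and the actual errors in low orders are much smaller. They will now be evaluated for $b=2$ and $K=2$, with the cutoffs removed. By the last estimate of $\eta$ in the proof above, together with the small shift in $y$, the benchmark cutoffs would change each $\Gamma_j$ by less than one part in $10^4$.

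Without cutoffs the matrix $A$ is symmetric, and Eq.~(\ref{closed}) implies $\Lambda_j(g_\lambda)=\Phi_j(-g_\lambda)$. The coefficients in $\Phi_j=\sum_r\varphi_{r,j}\,g_\lambda^r$ then obey
\begin{equation}
\label{rec}
\varphi_{0,j}=1,\qquad
\varphi_{r+1,j}=\sum_{t=0}^r(-1)^t\varphi_{r-t,j}\sum_{l\ge0}A_{jl}\,\varphi_{t,l}.
\end{equation}
The exact $\Phi_j$ can be found by iterating the first two equations (\ref{closed}), starting from $\Phi_j=1$. The map $\Phi\to\Lambda\to\Phi$ reverses inequalities, so successive iterates enclose the solution. The condition $y=5/2$ gives
\begin{equation}
g_\lambda=0.303635,\qquad \sum_j(\Phi_j-1)=0.793431 .
\end{equation}
This coupling is slightly larger than the value $0.285$ used in Ref.~\cite{GM1} at $\lambda=2$ GeV, so the gain in accuracy does not come from a weaker coupling. Table~\ref{tab:phi} lists the coefficients and the exact solution, which can be checked by substitution.

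\begin{table}[h]
\begin{tabular}{|c|r|r|r|r|r|c|c|}
\hline
$j$&$\varphi_{1,j}$&$\varphi_{2,j}$&$\varphi_{3,j}$&$\varphi_{4,j}$&$\varphi_{5,j}$&$\Phi_j$&$\Lambda_j$\\
\hline
0&1.60670&$0.72207$&$-1.23776$&$-1.01242$&$2.51681$&1.517816&0.60091\\
1&0.60670&$-0.27793$&$-0.37836$&$0.53076$&$0.56202$&1.152935&0.80325\\
2&0.27336&$-0.20681$&$-0.05801$&$0.26678$&$0.03108$&1.064312&0.90141\\
3&0.13050&$-0.11535$&$0.00233$&$0.11568$&$-0.02170$&1.029853&0.95056\\
4&0.06384&$-0.06021$&$0.00869$&$0.05185$&$-0.01684$&1.014417&0.97524\\
5&0.03158&$-0.03069$&$0.00619$&$0.02426$&$-0.00951$&1.007088&0.98761\\
\hline
\end{tabular}
\caption{Coefficients from Eq.~(\ref{rec}), and the solution of Eq.~(\ref{closed}) at $y=5/2$. For larger $j$, the coefficients and the deviations of $\Phi_j$ and $\Lambda_j$ from 1 fall off like $2^{-j}$. These tails are included in all sums.}
\label{tab:phi}
\end{table}

Consider first the plain series, evaluated at the exact $g_\lambda$ as in Ref.~\cite{GM1}. The exact $11\times11$ window has the eigenvalue $-\kappa$, where
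\[
\sum_{j=0}^{10}\frac{E_{2-j}\Gamma_j}{E_{2-j}+\kappa}=1,\qquad \kappa=0.99715 .
\]
The deviation from 1 is caused entirely by the omitted states with $n<-8$. The eigenvector has components proportional to $\sqrt{E_{2-j}\Phi_j}/(E_{2-j}+\kappa)$, with squared norm $\mathcal N=1.37175$. Write $\sqrt{\Phi_j}=\sum_rf_{r,j}\,g_\lambda^r$. The expectation value of $W^{(p)}$ in this vector is
\begin{equation}
\label{expect}
-\kappa-\frac{g_\lambda}{\mathcal N}\bigg(\sum_{r+t<p}Y_rY_t-\frac1{g_\lambda^2}\bigg),\qquad
Y_r=g_\lambda^r\sum_{j=0}^{10}\frac{E_{2-j}\sqrt{\Phi_j}}{E_{2-j}+\kappa}\,f_{r,j}.
\end{equation}
For $r=0,\dots,5$ the values of $Y_r$ are
\[
2.98845,\quad0.33738,\quad-0.01676,\quad-0.02071,\quad0.00267,\quad0.00352 .
\]

The other eigenvalues of $W$ are positive. Temple's inequality \cite{RS} therefore places the lowest eigenvalue of $W^{(p)}$ below the value (\ref{expect}) by at most $x^2/(\kappa-2x)$, where $x=\|W^{(p)}-W\|$. The Frobenius norms obtained from Table~\ref{tab:phi} give $x<0.06$ for $p=2,3$, $x<0.011$ for $p=4,5$, and $x<0.002$ for $p=6$.

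Consider next the series in $u$. Put $v=2u/h=0.286008$, so that $y=1/v-h^2v/4$. The last of Eqs.~(\ref{closed}) reads $y=1/g_\lambda-2.744034\,g_\lambda+1.64951\,g_\lambda^3+\dots$, and hence
\begin{equation}
g_\lambda=v+0.73979\,v^3+0.16680\,v^5+O(v^7).
\end{equation}
Substitution in $\ln(g_\lambda\Phi_j)$ gives the exponents in Eq.~(\ref{Gp}). For example,
\begin{equation}
\ln\frac{\Gamma_0^{(6)}}{v}=1.60670\,v+0.17112\,v^2+0.17326\,v^3-0.03465\,v^4-0.15926\,v^5 .
\end{equation}
The exact value of $g_\lambda$ is not used in these approximations. Their binding energy $\kappa_p$ solves $\sum_jE_{2-j}\Gamma_j^{(p)}/(E_{2-j}+\kappa_p)=1$. At $\kappa_p=1$ the left side minus 1 equals, for $p=2,\dots,6$,
\[
-0.0326,\quad-0.00338,\quad0.00100,\quad0.00010,\quad-0.00003 .
\]
The slope of the exact sum at that point is $-0.4164$.

At this accuracy it would be wasteful to drop the states with $n<-8$. Write the interaction in $\widetilde B^{(p)}$ as $-\chi\chi^T$. Replace all states with $n\le-8$ by a single one, the normalized projection of $\chi$ on their span. The matrix is again $11\times11$. In the eigenvalue equation, the energies of these states are replaced by their mean with weights $\chi_n^2$. By Taylor's formula the sum changes by at most $E_{-8}^2\sum_{n\le-8}\chi_n^2/(4\kappa_p^3)$, and the eigenvalue moves by less than $10^{-7}$ GeV.

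\begin{table}[h]
\begin{tabular}{|c|c|l|c|l|c|}
\hline
order&Ref.~\cite{GM1}&\multicolumn{2}{c|}{plain series in $g_\lambda$}&\multicolumn{2}{c|}{series in $u$}\\
$p$&error&energy&error&energy&error\\
\hline
2&30\%&$-1.019$&2\%&$-0.922$&8\%\\
3&&$-1.022$&2--3\%&$-0.9919$&0.8\%\\
4&3\%&$-0.9925$&0.75\%&$-1.0024$&0.24\%\\
5&&$-0.9930$&0.7\%&$-1.00025$&0.025\%\\
6&1\%&$-0.9983$&0.17\%&$-0.99993$&0.007\%\\
\hline
$\infty$&unknown&$-0.99715$&0.285\%&$-1$&$<10^{-5}$\%\\
\hline
\end{tabular}
\caption{Bound-state energy in GeV from eleven effective states. The plain series uses the window of Ref.~\cite{GM1}. Its entries are the values (\ref{expect}), and the eigenvalues lie below them by at most $0.005$ for $p=2,3$, $0.0002$ for $p=4,5$, and $10^{-5}$ for $p=6$. The series in $u$ uses the combined infrared state. With the original window, about $0.003$ should be added to its energies.}
\label{tab:E}
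\end{table}

Table~\ref{tab:E} collects the results. The earlier errors shown there are the round figures quoted in Ref.~\cite{GM1}. Individual values can be closer: with a fitted coupling, Ref.~\cite{GM2} obtains $-1.0055$ in sixth order. In the plain series, the sixth-order result differs from the exact window eigenvalue by 0.11\%, so the infrared edge of the window is already the larger source of error.

\section{Conclusion}
\label{sec:c}

In the benchmark model, the growth of the running coupling toward the binding scale does not limit the accuracy of a perturbatively calculated effective Hamiltonian. With the generator (\ref{gen}), the plain series in $g_\lambda$ converges for the benchmark window, uniformly in the cutoffs, and passes the 1\% level in fourth order. The series in $u$ gives an error of $7\times10^{-5}$ in sixth order and converges down to a width equal to the binding energy. The loss of second-order accuracy that came with slowing down Wegner's flow is also avoided. The plain second order is accurate to about 2\%, compared with 30\% for the slowed generator and 10\% for Wegner's.

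The generator and the rank-preserving equation (\ref{cong}) apply to any real symmetric Hamiltonian for which the denominators do not vanish. The exact solution and the two theorems, however, use the rank-one interaction of the model, and the variable $u$ requires an upper bound on $s$. Nothing has been proved here about the generators of Refs.~\cite{GW2,GM1,GM2}, or about QCD. Interactions of finite rank, which Eq.~(\ref{cong}) keeps within the same class, are the natural next case to examine.

\end{document}
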